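\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{d}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\w}{w}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Scatter Dimension of Planar Metrics\\ and of Graphs without a $K_{s,t}$ Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(x_1,y_1),\ldots,(x_N,y_N)$ be pairs of vertices in an edge-weighted planar graph such that
$\dist(x_i,y_j)\leq 1$ for all $i<j$, while $\dist(x_i,y_i)\geq 1+\eps$ for all~$i$. We prove that
$N\leq 2^{O(1/\eps)}$. This matches the known lower bound, and so it determines the $\eps$-scatter
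dimension of planar metrics and of polyhedral terrains. It also shows that the largest half graph in
the $L$-th power of a planar graph has order $2^{\Theta(L)}$, where the best upper bound was
$L^{O(L)}$. More generally, for all fixed $t>s\geq 2$ we determine the logarithm of the scatter
dimension of $K_{s,t}$-minor-free graphs up to a constant factor.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Many algorithms for clustering and domination proceed by trial and error. They propose a center,
look for a point that this center fails to serve, and then propose a new center that serves all
points found so far. The efficiency of such an algorithm depends on how long this process can
continue, which is a property of the underlying metric space.

To make this precise, let $G$ be a graph with positive edge lengths, let $\dist$ be its
shortest-path distance, and let $L\geq 2$. An \emph{$L$-semi-ladder} of \emph{order} $N$ is a
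sequence $(x_1,y_1),\ldots,(x_N,y_N)$ of pairs of vertices such that
\[
\dist(x_i,y_j)\leq L \quad\mbox{for all $i<j$,} \qquad\qquad
\dist(x_i,y_i)\geq L+1 \quad\mbox{for all $i$.}
\]
Thus the center $y_j$ serves all earlier points but misses $x_j$. If in addition
$\dist(x_i,y_j)\geq L+1$ for all $i>j$, then the sequence is a \emph{half graph}.

Semi-ladders have been studied in two settings. With $L=1/\eps$ and arbitrary edge lengths, their
maximum order in a class of graphs is the \emph{$\eps$-scatter dimension} of the class, up to
scaling. Abbasi et al.~\cite{abbasi} introduced this parameter, and they showed that a bound on it
yields parameterized approximation schemes for $k$-median, $k$-means, $k$-center and other norm
objectives. With integer $L$ and unit edge lengths, they are the semi-ladders of the $L$-th power
of~$G$. These control the running time of the algorithm of Fabia\'nski et al.~\cite{fpst} for
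distance-$L$ domination, while the half graphs measure the model-theoretic stability of the power.
In both settings the basic question is the same: how large can a semi-ladder be in a planar graph,
or in a graph that excludes a fixed minor?

\paragraph{Previous work.}
For unit edge lengths, Soko\l owski~\cite{sokolowski} constructed planar graphs with half graphs of
order $2^{\Omega(L)}$, and he proved that semi-ladders in planar graphs have order at
most~$L^{O(L)}$. For $K_h$-minor-free graphs he gave the upper bound $L^{O(L^{h-1})}$, and he showed
that order $2^{L^{\Omega(k)}}$ is possible already in treewidth~$k$.

Less is known for arbitrary edge lengths. Abbasi et al.~\cite{abbasi} bounded the scatter dimension
of planar graphs by a doubly exponential function of $\poly(1/\eps)$. Bourneuf and
Pilipczuk~\cite{bp} obtained the bound $2^{(1/\eps)^{O(h)}}$ for $K_h$-minor-free graphs, which is
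$2^{\poly(1/\eps)}$ in the planar case. Recently Kluk et al.~\cite{kluk} showed that in planar
graphs the order drops to $\poly(1/\eps)$ if one requires $\dist(x_i,y_j)\leq L$ for all $i\neq j$.
For semi-ladders themselves the right exponent has, to our knowledge, remained open, even in
unweighted planar graphs.

\paragraph{Our results.}
We show that every $L$-semi-ladder in an edge-weighted planar graph has order $2^{O(L)}$. This
closes the gap in both settings. Our method needs only that some $K_{s,t}$ is excluded as a minor,
and it is tight in this generality. Define
\[
E_s(L) := \left\{\begin{array}{ll}
 L^{(s-1)/2} & \mbox{if $s$ is odd,}\\[1mm]
 L^{(s-2)/2}\log L & \mbox{if $s$ is even.}
\end{array}\right.
\]
We prove that, for fixed $t>s\geq 2$, the maximum order of an $L$-semi-ladder in a
$K_{s,t}$-minor-free graph is $2^{\Theta(E_s(L))}$. The upper bound allows arbitrary edge lengths,
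and the lower bound is attained by half graphs in unweighted graphs. For $K_h$-minor-free graphs we
get the upper bound $2^{O(E_{h-1}(L))}$, which roughly halves the degree in Soko\l owski's bound.
For that class our bounds do not quite meet; see Corollary~\ref{co:clique}.

Our main tool resembles an idea that Abam, de Berg and Rezaei Seraji~\cite{abr} used to build geodesic
spanners on a terrain. They treat a shortest path as a one-dimensional space, give its points
additive weights that record distances to points off the path, and cluster these points with a
radius proportional to their weight. Only a constant number of clusters per scale is then needed.
We use a similar clustering to move a vertex closer to many of the points~$x_i$. With clusters of a
fixed radius, each unit of progress would cost a factor $L$ in the order of the semi-ladder; with
weighted clusters it costs only a constant factor. When no further progress is possible, we find a
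$K_{s,t}$ minor. The idea of extracting rooted trees with nearly disjoint branches from a semi-ladder
goes back to the cages of Soko\l owski~\cite{sokolowski}.

\section{Weighted points on a shortest path}\label{se:weighted}

All balls in this paper are closed and are centered at vertices. We often use that the vertices of a
path of length at most $\ell$ can be covered by at most $1+\ell/r$ balls of radius~$r$. To see this,
walk along the path and open a new ball at each vertex that is more than $r$ beyond the previous
center.

Let $R$ be a shortest path in $G$, and let $p$ be a vertex. Give each vertex $z$ of $R$ the weight
$\w(z):=\dist(p,z)$. For a given $\rho>0$ and an integer $k\geq 0$, we say that $z$ has
\emph{scale}~$k$ if $2^k\rho\leq \w(z)<2^{k+1}\rho$. The next lemma is the form of the weighted
clustering that we need; compare~\cite{abr}.

\begin{lemma}\label{le:cluster}
The vertices of $R$ of scale $k$ can be covered by nine balls of radius $2^{k-1}\rho$.
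\end{lemma}
\begin{proof}
The first and the last vertex of scale $k$ on $R$ are at distance less than $2^{k+2}\rho$, as one
sees by going through~$p$. Since $R$ is a shortest path, the subpath between them has length less
than $2^{k+2}\rho$. Hence $1+8$ balls suffice.
\end{proof}

Now suppose that $R$ is met by many shortest paths that start at~$p$. Then the center of some
cluster is closer than $p$ to many of their endpoints.

\begin{lemma}\label{le:shrink}
Let $(v_i)_{i\in I}$ be a non-empty family of vertices within distance $a$ of $p$, and let $P_i$ be
a shortest path from $p$ to~$v_i$. Let $R$ be a path that meets every $P_i$ in a vertex at distance
at least $\rho$ from~$p$.
\begin{enumerate}
\item[(i)] If $R$ is a shortest path, then there are an integer $k\geq 0$ and a vertex $c$ such that
$\dist(c,v_i)\leq a-2^{k-1}\rho$ for at least $|I|/(18\cdot 2^k)$ indices $i\in I$.
\item[(ii)] If $R$ is any path of length at most $\ell$, then there is a vertex $c$ such that
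$\dist(c,v_i)\leq a-\rho/2$ for at least $|I|/(1+2\ell/\rho)$ indices $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick $z_i\in P_i\cap R$ with $\dist(p,z_i)\geq\rho$. Note that $\dist(z_i,v_i)\leq a-\dist(p,z_i)$.

For~(i), assign each $i$ to a ball from Lemma~\ref{le:cluster} that contains $z_i$ and belongs to
the scale of~$z_i$. Since $\sum_{k\geq 0}9/(18\cdot 2^k)=1$, for some $k$ one of the balls of
scale~$k$ receives at least $|I|/(18\cdot 2^k)$ indices. For these indices its center $c$ satisfies
$\dist(c,v_i)\leq 2^{k-1}\rho+a-2^k\rho$.

For~(ii), cover $R$ by at most $1+2\ell/\rho$ balls of radius $\rho/2$, and take a ball that contains
$z_i$ for the largest number of indices~$i$.
\end{proof}

\section{Semi-ladders in planar graphs}\label{se:planar}

In this section we prove the bound for planar graphs. Since the same lemmas are needed in the next
section, we fix integers $s,t\geq 2$ and assume throughout that $G$ has no $K_{s,t}$ minor. All
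hidden constants may depend on $s$ and~$t$, and we set $\eta:=1/(20s^2t^2)$.

We identify a semi-ladder with its index set $S$, so every subset of $S$ is again a semi-ladder. A
\emph{conflict path} of $S$ is a shortest path from $x_i$ to $y_j$, where $i<j$ are in~$S$. It has
length at most~$L$.

\begin{observation}\label{ob:conflict}
If $z$ lies on a conflict path from $x_i$ to $y_j$, then $\dist(x_j,z)\geq\dist(x_i,z)+1$ and
$\dist(y_i,z)\geq\dist(y_j,z)+1$.
\end{observation}
\begin{proof}
We have $\dist(x_i,z)+\dist(z,y_j)\leq L$, whereas both $\dist(x_j,z)+\dist(z,y_j)$ and
$\dist(x_i,z)+\dist(z,y_i)$ are at least $L+1$.
\end{proof}

A \emph{fan} for $S$ is a rooted tree in $G$ that either contains all $x_i$ with $i\in S$ (an
\emph{$x$-fan}) or contains all $y_i$ with $i\in S$ (a \emph{$y$-fan}). The tree path from the root
to $x_i$, respectively $y_i$, is called \emph{leg}~$i$, and we require all legs to have length at
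most~$2L$. Two fans are \emph{almost disjoint} on $S$ if there are at most $\eta|S|^2$ pairs
$(i,j)\in S\times S$ such that leg $i$ of the first fan meets leg $j$ of the second.

Our plan is as follows. We first show that a semi-ladder with $s$ pairwise almost disjoint fans is
small. We then show that every semi-ladder has a large subset with three such fans.

\paragraph{From fans to a minor.}
All minors in our proof come from the following lemma.

\begin{lemma}\label{le:minor}
Let $T_1,\ldots,T_s$ be rooted trees and let $C_1,\ldots,C_t$ be connected subgraphs of a graph. For
all $\alpha\leq s$ and $\beta\leq t$, let $R_{\alpha\beta}$ be a path in $T_\alpha$ from the root to
a vertex of~$C_\beta$. Suppose that for all $\beta\neq\beta'$,
\begin{enumerate}
\item[(a)] $C_\beta$ is disjoint from $C_{\beta'}$ and from every $R_{\alpha\beta'}$, and
\item[(b)] $R_{\alpha\beta}$ is disjoint from $R_{\alpha'\beta'}$ whenever $\alpha\neq\alpha'$.
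\end{enumerate}
Then the graph has a $K_{s,t}$ minor.
\end{lemma}
\begin{proof}
Let $A_\alpha$ be the set of vertices that lie on at least two of the paths
$R_{\alpha 1},\ldots,R_{\alpha t}$. This set contains the root of $T_\alpha$ and is closed under
taking ancestors. Hence it is connected and meets each $R_{\alpha\beta}$ in an initial segment. For
any~$\beta$, each vertex of $A_\alpha$ lies on some $R_{\alpha\beta'}$ with $\beta'\neq\beta$. So
$A_\alpha$ avoids $C_\beta$ by~(a), and it avoids $R_{\alpha'\beta}$ for $\alpha'\neq\alpha$ by~(b).
In particular, the sets $A_\alpha$ are pairwise disjoint.

Define $B_\beta:=C_\beta\cup\bigcup_\alpha(R_{\alpha\beta}\setminus A_\alpha)$. Each
$R_{\alpha\beta}\setminus A_\alpha$ is a non-empty final segment that ends in~$C_\beta$. Thus
$B_\beta$ is connected, and it is disjoint from and adjacent to every~$A_\alpha$. Finally, $B_\beta$
and $B_{\beta'}$ are disjoint. This follows from (a) and~(b), together with the fact that a common
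vertex of $R_{\alpha\beta}$ and $R_{\alpha\beta'}$ belongs to~$A_\alpha$.
\end{proof}

We will use conflict paths as the subgraphs $C_\beta$, so we need many conflict paths that are hard
to hit. We obtain them from a theorem of Chazelle and Welzl.

\begin{fact}[\cite{cw}]\label{fa:matching}
For every $v$ there are constants $C$ and $\kappa>0$ with the following property. In any set system
of VC-dimension at most $v$ on $N$ elements, one can find $\lfloor N/2\rfloor$ disjoint pairs of
elements such that each set of the system contains exactly one element of at most $CN^{1-\kappa}$ of
the pairs.
\end{fact}

The balls of $G$ form a set system of VC-dimension less than $s+t$. This is well
known~\cite{cev,bt}, and we recall the argument because our graphs have edge lengths. Suppose that
balls shatter a vertex set~$U$. Assign each vertex to its nearest element of $U$, breaking ties by a
fixed order; the resulting cells are connected. Let a ball with center $c$ contain $u,u'\in U$ and no
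other element of~$U$. Then each vertex on a shortest path from $c$ to $u$ is strictly closer to $u$
than to any element of $U\setminus\{u,u'\}$, and similarly for~$u'$. So these two paths stay in the
cells of $u$ and $u'$, which are therefore adjacent. Hence $G$ has a $K_{|U|}$ minor, and
$|U|<s+t$.

\begin{lemma}\label{le:few}
If a semi-ladder $S$ has $s$ fans that are pairwise almost disjoint on $S$, then
$|S|\leq L^{O(1)}$.
\end{lemma}
\begin{proof}
Let $N:=|S|\geq 2$. Apply Fact~\ref{fa:matching} to the sets $\{i\in S:\dist(c,x_i)\leq r\}$, for all
vertices $c$ and radii~$r$. We get a set $M$ of at least $N/3$ disjoint pairs. For each pair
$e=\{i,j\}\in M$ with $i<j$, fix a conflict path $C(e)$ from $x_i$ to~$y_j$.

We claim that any path $R$ of length at most $2L$ meets $O(L^2N^{1-\kappa})$ of the paths~$C(e)$.
Cover $R$ by at most $1+8L$ balls of radius~$1/4$, and suppose that $C(e)$ meets the ball with
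center~$c$. Then $\dist(c,x_i)\leq L+1/4$, and Observation~\ref{ob:conflict} gives
$\dist(c,x_j)\geq\dist(c,x_i)+1/2$. Let $r$ be the smallest multiple of $1/2$ with
$r\geq\dist(c,x_i)$. The ball of radius $r$ around $c$ contains $x_i$ but not~$x_j$. There are
$O(L^2)$ choices for $(c,r)$, and each accounts for at most $CN^{1-\kappa}$ pairs. This proves the
claim.

Suppose now that $N\geq L^{C'}$ for a sufficiently large constant~$C'$. Then every path of length at
most $2L$ meets at most $\eta|M|$ of the paths~$C(e)$. Choose $e_1,\ldots,e_t\in M$ independently and
uniformly at random, and set $C_\beta:=C(e_\beta)$. If $e_\beta=\{i,j\}$ with $i<j$, let
$R_{\alpha\beta}$ be leg $i$ of the $\alpha$-th fan if that is an $x$-fan, and leg $j$ if it is a
$y$-fan. In both cases $R_{\alpha\beta}$ ends on~$C_\beta$.

Let $\beta\neq\beta'$. The probability that $C_\beta$ meets $C_{\beta'}$ is at most~$\eta$, and the
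same holds for $C_\beta$ and $R_{\alpha\beta'}$. For $\alpha\neq\alpha'$, the probability that
$R_{\alpha\beta}$ meets $R_{\alpha'\beta'}$ is at most $\eta N^2/|M|^2\leq 9\eta$. Since
$t^2(1+s+9s^2)\eta<1$, some choice satisfies the conditions of Lemma~\ref{le:minor}. This is a
contradiction.
\end{proof}

\paragraph{Finding two poles.}
For a non-empty semi-ladder $S$, let $a(S)$ be the radius of a smallest ball that contains
$\{x_i:i\in S\}$, and define $b(S)$ in the same way for $\{y_i:i\in S\}$. We call the centers $p$ and
$q$ of two such balls the \emph{poles} of~$S$. Our measure of progress is
\[
\gap(S):=L+1-a(S)-b(S).
\]
The gap is at most $L+1$, and it does not decrease when we pass to a non-empty subset. Since
$\dist(x_i,y_i)\geq L+1$, the triangle inequality gives
\begin{equation}\label{eq:poles}
\dist(p,q)\geq\gap(S).
\end{equation}
Initially the gap may be negative. The next lemma makes it positive at a polynomial cost.

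\begin{lemma}\label{le:start}
Every non-empty semi-ladder $S$ has a subset $S_0$ with $\gap(S_0)\geq 1/2$ and
$|S_0|\geq|S|/(c_0L^5)$, where $c_0$ is a constant.
\end{lemma}
\begin{proof}
Set $\theta:=1/\big((st)^2(1+16L)(2+8L)\big)$. We first prove the following claim. If $I$ and $J$ are
non-empty subsets of $S$ and all of $I$ precedes all of $J$, then there are $I'\subseteq I$ and
$J'\subseteq J$ with
\[
|I'|\geq\theta|I|,\qquad |J'|\geq\theta|J|,\qquad a(I')+b(J')\leq L+1/4.
\]
For each $i\in I$ fix a shortest-path tree rooted at $x_i$, and let $\pi(i,j)$ be its path to~$y_j$.
Choose $i_1,\ldots,i_s\in I$ and $j_1,\ldots,j_t\in J$ independently and uniformly at random. Set
$R_{\alpha\beta}:=\pi(i_\alpha,j_\beta)$ and $C_\beta:=\{y_{j_\beta}\}$. The vertex $y_{j_\beta}$ lies
on all of $R_{1\beta},\ldots,R_{s\beta}$, so condition~(b) of Lemma~\ref{le:minor} implies
condition~(a). Hence (b) fails for every outcome. By the union bound, two independent random paths
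$\pi(i,j)$ meet with probability at least $1/(st)^2$. So one of these paths, call it $R$, meets
$\pi(i,j)$ for at least $|I||J|/(st)^2$ pairs~$(i,j)$.

Cover $R$ by at most $1+16L$ balls of radius $1/16$. For each such pair pick
$z\in R\cap\pi(i,j)$. Record the center $c$ of a ball containing $z$, and the smallest multiple $r$
of $1/8$ with $r\geq\dist(x_i,z)$. Then $\dist(c,x_i)\leq r+1/16$ and $\dist(c,y_j)\leq L-r+3/16$.
There are at most $2+8L$ values of $r$, so at least $\theta|I||J|$ pairs have the same record. Their
first and second coordinates form the required sets $I'$ and~$J'$. This proves the claim.

Now let $m:=\lceil 4L\rceil+1$. If $|S|<2m$, we take a single index for $S_0$; it has gap $L+1$.
Otherwise, take consecutive blocks $I_1,\ldots,I_m$ of $S$, each of size at least $|S|/(2m)$, that do
not contain the last index $n$ of~$S$. Let $a_k$ be the minimum of $a(I')$ over all
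$I'\subseteq I_k$ with $|I'|\geq\theta|I_k|$. All points $x_i$ in these blocks are within distance
$L$ of $y_n$, so $0\leq a_k\leq L$. Hence there is a $k$ with $a_{k+1}\leq a_k+1/4$.

Let $J\subseteq I_{k+1}$ be a set that attains $a_{k+1}$, and apply the claim to $I_k$ and~$J$. As
$a(I')\geq a_k$, we get $b(J')\leq L+1/4-a_k$. Moreover, $a(J')\leq a(J)\leq a_k+1/4$. Thus
$\gap(J')\geq 1/2$. Since $|J'|\geq\theta^2|S|/(2m)$, we can take $S_0:=J'$.
\end{proof}

Next we pass to a subset in which the poles cannot be improved cheaply.

\begin{lemma}\label{le:spread}
Let $K\geq 256$. Every non-empty semi-ladder $S$ has a subset $S^\circ$ of size at least
$|S|/(2c_0L^5K^{L+1})$ for which there are vertices $p,q$ and radii $a,b\leq 2L$ with the following
properties.
\begin{enumerate}
\item[(P1)] $\dist(p,q)\geq 1/2$, and $\dist(p,x_i)\leq a$ and $\dist(q,y_i)\leq b$ for all
$i\in S^\circ$.
\item[(P2)] No conflict path of $S^\circ$ has a vertex within distance $1/4$ of $p$ or of~$q$.
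\item[(P3)] For every vertex $c$ and every $u>0$, at most $2K^{-u}|S^\circ|$ indices $i\in S^\circ$
satisfy $\dist(c,x_i)\leq a-u$. The same bound holds for the indices with $\dist(c,y_i)\leq b-u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $S_0$ from Lemma~\ref{le:start}, and let $S_1$ be a non-empty subset of $S_0$ that maximizes
$|S_1|\cdot K^{\gap(S_1)}$. Then $|S_1|\geq|S_0|/K^{L+1}$. Let $p,q$ be the poles of $S_1$, and let
$a:=a(S_1)$ and $b:=b(S_1)$. Since $\gap(S_1)\geq 1/2$, we have $a,b\leq 2L$, and (P1) follows
from~\eqref{eq:poles}.

The indices $i\in S_1$ with $\dist(c,x_i)\leq a-u$ form a set that is empty or has gap at least
$\gap(S_1)+u$. By the choice of $S_1$, there are at most $K^{-u}|S_1|$ of them. The same holds for
the points~$y_i$. Define
\[
S^\circ:=\{i\in S_1:\ \dist(p,x_i)>a-1/4 \mbox{ and } \dist(q,y_i)>b-1/4\}.
\]
Then $|S^\circ|\geq(1-2K^{-1/4})|S_1|\geq|S_1|/2$, which gives the size bound and~(P3).

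For (P2), let $z$ be a vertex on a conflict path from $x_i$ to $y_j$, with $i,j\in S^\circ$. If
$\dist(p,z)\leq 1/4$, then $\dist(x_i,z)>a-1/2$ and $\dist(x_j,z)\leq a+1/4$. This contradicts
Observation~\ref{ob:conflict}. The argument for $q$ is symmetric.
\end{proof}

Let $P$ be the $x$-fan for $S^\circ$ given by a shortest-path tree rooted at $p$, and let $Q$ be the
$y$-fan given by a shortest-path tree rooted at~$q$. We call a vertex of $P$ or $Q$ \emph{deep} if
its distance to the root of that fan is at least~$1/4$.

\begin{observation}\label{ob:deep}
Let $S^*\subseteq S^\circ$, and let $\mathcal F$ be a collection of pairwise almost disjoint fans for
$S^*$ whose legs have no vertex within distance $1/4$ of $p$ or~$q$. If the fans in
$\mathcal F\cup\{P,Q\}$ are not pairwise almost disjoint on $S^*$, then some leg $R$ of one of these
fans meets at least $\eta|S^*|/2$ legs of $P$ in deep vertices, or the same holds for~$Q$.
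\end{observation}
\begin{proof}
One of the two offending fans is $P$ or~$Q$. If the other one is in $\mathcal F$, then all common
vertices of their legs are deep. If the two fans are $P$ and $Q$, then by~(P1) each common vertex is
deep in at least one of them. In either case, for one of $P$ and $Q$ there are at least
$\eta|S^*|^2/2$ pairs of legs that meet in a deep vertex of that fan. Now average over the legs of
the other fan.
\end{proof}

\paragraph{The third fan.}
We now add a fan that consists of conflict paths. This is where the weighted clustering is
essential.

\begin{lemma}\label{le:three}
There is a bound $F_3=2^{O(L)}$ such that every semi-ladder $S$ with $|S|\geq F_3$ has a subset $S^*$
of size at least $|S|/F_3$ with three fans that are pairwise almost disjoint on~$S^*$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:spread} with the constant $K:=(288/\eta)^8$, and set $F_3:=4c_0L^5K^{L+1}$. Then
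$|S^\circ|\geq 2$. Let $n$ be the last index of $S^\circ$ and let $S^*:=S^\circ\setminus\{n\}$, so
that $|S^*|\geq|S^\circ|/2\geq|S|/F_3$. Let $Z$ be the $x$-fan for $S^*$ given by a shortest-path
tree rooted at~$y_n$. Its legs are conflict paths of $S^\circ$, so by~(P2) we can apply
Observation~\ref{ob:deep} with $\mathcal F=\{Z\}$.

Suppose that $P,Q,Z$ are not pairwise almost disjoint on~$S^*$. Then some leg $R$ meets at least
$\eta|S^\circ|/4$ legs of, say, $P$ in deep vertices. All legs are shortest paths, so
Lemma~\ref{le:shrink}(i) applies with $\rho=1/4$. It gives a $k\geq 0$ and a vertex $c$ such that
$\dist(c,x_i)\leq a-2^{k-3}$ for at least $\eta|S^\circ|/(72\cdot 2^k)$ indices. By~(P3) this implies
\[
(288/\eta)^{2^k} \;=\; K^{2^{k-3}} \;\leq\; (144/\eta)\cdot 2^k .
\]
But the left-hand side is at least $(144/\eta)\cdot 2^{2^k}$, a contradiction.
\end{proof}

\begin{theorem}\label{th:planar}
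For fixed $t$, every $L$-semi-ladder in an edge-weighted $K_{3,t}$-minor-free graph has order
$2^{O(L)}$. In particular, this holds for planar graphs and for graphs of any fixed genus.
\end{theorem}
\begin{proof}
Lemmas~\ref{le:three} and~\ref{le:few}, with $s=3$, bound the order by $F_3\cdot L^{O(1)}$. Planar
graphs have no $K_{3,3}$ minor, and by Euler's formula graphs of Euler genus $g$ have no
$K_{3,2g+3}$ minor.
\end{proof}

\section{Semi-ladders in graphs without a $K_{s,t}$ minor}\label{se:general}

To handle an arbitrary $s$ we need $s$ fans. We first show that two fans can be found at a polynomial
cost, and then we show how to add fans two at a time. We end with a matching lower bound.

\paragraph{The upper bound.}
For two fans we again use the weighted clustering, but now the smallest scale is proportional to the
current gap. As a result, the gap grows geometrically.

\begin{lemma}\label{le:two}
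There is a bound $F_2=L^{O(1)}$ such that every non-empty semi-ladder $S$ has a subset $S^*$ of size
at least $|S|/F_2$ with two fans that are almost disjoint on~$S^*$.
\end{lemma}
\begin{proof}
Fix a constant $K$ such that $(1+2^{k-2})^K>36\cdot 2^k/\eta$ for all $k\geq 0$. Such a constant
exists because the left-hand side is at least $(5/4)^{K-1}2^{k-2}$. Take $S_0$ from
Lemma~\ref{le:start}, and let $S^*$ be a non-empty subset of $S_0$ that maximizes
$|S^*|\cdot\gap(S^*)^K$. Then $|S^*|\geq|S_0|/(2L+2)^K$, as required. Write
$g:=\gap(S^*)\geq 1/2$. Let $P$ and $Q$ be the $x$-fan and the $y$-fan given by shortest-path trees
rooted at the poles $p$ and $q$ of~$S^*$.

Suppose that $P$ and $Q$ are not almost disjoint. By~\eqref{eq:poles}, every vertex is at distance at
least $g/2$ from $p$ or from~$q$. By symmetry and averaging we may therefore assume that some leg of
$Q$ meets at least $\eta|S^*|/2$ legs of $P$ in vertices at distance at least $g/2$ from~$p$.
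Lemma~\ref{le:shrink}(i), with $\rho=g/2$, gives a $k\geq 0$ and a set $S'\subseteq S^*$ with
\[
|S'|\geq\frac{\eta|S^*|}{36\cdot 2^k}
\qquad\mbox{and}\qquad
\gap(S')\geq(1+2^{k-2})\,g .
\]
By the choice of $K$, this contradicts the maximality of~$S^*$.
\end{proof}

\begin{lemma}\label{le:many}
For every fixed $m\geq 2$ there is a bound $F_m=2^{O(E_m(L))}$ such that every semi-ladder $S$ with
$|S|\geq F_m$ has a subset $S^*$ of size at least $|S|/F_m$ with $m$ fans that are pairwise almost
disjoint on~$S^*$.
\end{lemma}
\begin{proof}
We use induction on $m$, over all $K_{s,t}$-minor-free graphs. Lemmas~\ref{le:two}
and~\ref{le:three} are the base cases. Let $m\geq 4$, write $F:=F_{m-2}$, and set
\[
K:=\big(9F(1+16L)/\eta\big)^8, \qquad F_m:=8Fc_0L^5K^{L+1}.
\]
Then $\log F_m=O(L(\log F+\log L))=O(L\cdot E_{m-2}(L))=O(E_m(L))$.

Apply Lemma~\ref{le:spread} with this value of~$K$. We have $|S^\circ|\geq 4F$. Let $G'$ be obtained
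from $G$ by deleting all vertices within distance $1/4$ of $p$ or~$q$, and let $S^-$ be $S^\circ$
without its first and last index. By~(P2), all conflict paths of $S^\circ$ are still present in $G'$,
and hence so are $x_i$ and $y_i$ for all $i\in S^-$. Deleting vertices does not decrease distances.
Thus $S^-$ is a semi-ladder in $G'$, and $|S^-|\geq|S^\circ|/2\geq F$. By induction there is a set
$S^*\subseteq S^-$ with $|S^*|\geq|S^\circ|/(2F)\geq|S|/F_m$ that has $m-2$ pairwise almost disjoint
fans in~$G'$.

We add the fans $P$ and $Q$ to this collection. Suppose that the resulting $m$ fans are not pairwise
almost disjoint on~$S^*$. By Observation~\ref{ob:deep}, some path $R$ of length at most $2L$ meets at
least $\eta|S^\circ|/(4F)$ legs of, say, $P$ in deep vertices. The path $R$ need not be a shortest
path in $G$, so we use Lemma~\ref{le:shrink}(ii), with $\rho=1/4$. It gives a vertex $c$ such that
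$\dist(c,x_i)\leq a-1/8$ for at least $\eta|S^\circ|/(4F(1+16L))$ indices. By~(P3) we get
$K^{1/8}\leq 8F(1+16L)/\eta$, contradicting the choice of~$K$.
\end{proof}

\paragraph{The lower bound.}
Our construction is recursive, in the spirit of Soko\l owski's constructions for planar graphs and
for bounded treewidth~\cite{sokolowski}. We give it in full, because we must keep track of the
excluded minor and of the logarithmic factor.

A \emph{pattern} of order $N$ is a directed acyclic graph $H$ with sources $x_1,\ldots,x_N$ and sinks
$y_1,\ldots,y_N$, all distinct, such that $x_i$ reaches $y_j$ if and only if $i<j$. Its
\emph{height} is the maximum number of arcs on a directed path. Let $H^+$ be the underlying
undirected graph together with the extra edges~$x_iy_i$.

If $H$ has height at most $\ell:=\lfloor L\rfloor$, then a subdivision of $H^+$ with unit edge
lengths contains a half graph of order~$N$. Indeed, put every $y_j$ on level~$\ell$, and let the
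level of any other vertex be the maximum number of arcs on a directed path that ends there. Then
every $x_i$ is on level~$0$, and every arc goes up. Replace each arc by a path whose length is the
difference in level, and each extra edge by a path of length $\ell+2$. Now $\dist(x_i,y_j)=\ell$ if
$x_i$ reaches $y_j$, and $\dist(x_i,y_j)\geq\ell+2$ otherwise.

\begin{lemma}\label{le:lower}
For all $m,n\geq 2$ there is a pattern $H_m$ of height at most $mn$ and order at least $2^{E_m(n)}$
such that $H_m^+$ has treewidth at most $m$ and has no $K_{m,m+1}$ minor. Moreover, $H_3^+$ is
planar.
\end{lemma}
\begin{proof}
Let $H_1$ be the pattern of order~$2$ whose only arc is $x_1\to y_2$; then $H_1^+$ is a path. Let
$H_2$ be the pattern of order and height $n$ that consists of a directed path
$h_1\to\cdots\to h_{n-1}$ and the arcs $x_i\to h_i$ and $h_i\to y_{i+1}$, for $i<n$. Each block of
$H_2^+$ is an edge or a cycle, so $H_2^+$ has treewidth at most~$2$ and no $K_{2,3}$ minor.

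Given $H:=H_m$, of order $N$, we construct patterns $\Gamma_0,\ldots,\Gamma_n$, and we set
$H_{m+2}:=\Gamma_n$. Each $\Gamma_r$ has a special sink $p$ and a special source $q$ such that every
$x_i$ reaches $p$, the vertex $q$ reaches every $y_j$, and $q$ does not reach~$p$. The pattern
$\Gamma_0$ has two vertices $p=x_1$ and $q=y_1$ and no arcs. To obtain $\Gamma_r$, take $H$ and $N$
copies of $\Gamma_{r-1}$. Identify the special vertices $p^j$ and $q^j$ of the $j$-th copy with the
vertices $x_j$ and $y_j$ of~$H$. Then add new vertices $p$ and $q$ and the arcs $p^j\to p$ and
$q\to q^j$, for all~$j$. The pairs of $\Gamma_r$ are the pairs of the copies, ordered first by copy
and then as in~$\Gamma_{r-1}$.

A directed walk can enter copy $j$ only at $q^j$, and it can leave the copy only at~$p^j$. Since
$q^j$ does not reach $p^j$ within the copy, a walk that enters a copy never leaves it. Hence
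$\Gamma_r$ is acyclic, $p$ and $q$ have the stated properties, and reachability within a copy is
unchanged. For $j\neq j'$, a source $x_i$ of copy $j$ reaches a sink $y_{i'}$ of copy $j'$ if and only
if $j<j'$. So $\Gamma_r$ is a pattern of order~$N^r$. By induction, every directed path that ends in
$p$ or starts in $q$ has at most $r$ arcs, and so the height of $\Gamma_r$ exceeds that of $H$ by at
most~$2r$. This gives the bounds on the height and the order, since $E_{m+2}(n)=n\cdot E_m(n)$ when
logarithms are taken to base~$2$ and $E_1(n):=1$.

Let $B$ be obtained from $H^+$ by adding a vertex $p$ adjacent to all $x_j$, a vertex $q$ adjacent to
all $y_j$, and the edge~$pq$. The graph $\Gamma_r^+$ together with the edge $pq$ is obtained from
copies of $B$ by gluing along edges. The treewidth of $B$ is at most $m+2$, and gluing along edges
preserves this bound. If $m=1$, then $B$ has only eight edges, so $B$ and $H_3^+$ are planar. If
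$m\geq 2$, then $B$ has no $K_{m+2,m+3}$ minor. Indeed, discarding the at most two branch sets that
contain $p$ or $q$ would leave a $K_{m,m+1}$ minor in~$H^+$. As $K_{m+2,m+3}$ is 3-connected, gluing
along edges cannot create it as a minor.
\end{proof}

\begin{theorem}\label{th:main}
Let $t>s\geq 2$ be fixed. The maximum order of an $L$-semi-ladder in an edge-weighted
$K_{s,t}$-minor-free graph is $2^{\Theta(E_s(L))}$. The lower bound is attained by half graphs in
graphs with unit edge lengths.
\end{theorem}
\begin{proof}
Lemmas~\ref{le:many} and~\ref{le:few} bound the order by $F_s\cdot L^{O(1)}=2^{O(E_s(L))}$. For the
lower bound, take $H_s$ with $n=\lfloor L/s\rfloor$ and subdivide $H_s^+$ as described above. For
$s\geq 3$ this does not create a $K_{s,t}$ minor, because $K_{s,t}$ has minimum degree at least~$3$.
For $s=2$ every block is still an edge or a cycle.
\end{proof}

Bhore et al.~\cite{bhore} showed that the finite metrics that embed isometrically into polyhedral
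terrains, into polygonal domains, and into edge-weighted planar graphs are the same. Combining this
with Theorem~\ref{th:planar} and the planar graph $H_3^+$ gives the following.

\begin{corollary}\label{co:planar}
The $\eps$-scatter dimension of planar graphs, of polygonal domains, and of polyhedral terrains is
$2^{\Theta(1/\eps)}$. The maximum order of a half graph, and of a semi-ladder, in the $L$-th power of
a planar graph is $2^{\Theta(L)}$.
\end{corollary}

Graphs of treewidth $h-2$ have no $K_h$ minor, and $K_h$ is a minor of $K_{h-1,h-1}$. So
Lemma~\ref{le:lower} and Theorem~\ref{th:main} also give the following.

\begin{corollary}\label{co:clique}
Let $h\geq 4$ be fixed. For $K_h$-minor-free graphs, and for graphs of treewidth at most $h-2$, the
maximum order of an $L$-semi-ladder is at least $2^{\Omega(E_{h-2}(L))}$ and at most
$2^{O(E_{h-1}(L))}$.
\end{corollary}

\section{Concluding remarks}
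We have determined the scatter dimension of planar metrics, and of $K_{s,t}$-minor-free graphs for
all $t>s\geq 2$, up to a constant factor in the exponent. In these classes the exponent is the same
with and without edge lengths, and it is the same for semi-ladders and for half graphs. We have not
obtained tight bounds for $K_h$-minor-free graphs or for graphs of bounded treewidth: the exponents
in Corollary~\ref{co:clique} differ by a factor $\log L$ when $h$ is odd, and by a factor $L/\log L$
when $h$ is even. For example, we do not know whether semi-ladders in $K_5$-minor-free graphs always
have order~$2^{O(L)}$. We have also made no attempt to optimize the base of the exponential in the
planar case.

\end{document}
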